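# The XORSAT threshold is universal for uniquely extendible constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix an arity $k\ge3$, a finite domain with at least two elements, and any probability distribution on uniquely extendible constraints. We prove that the resulting random constraint satisfaction problem has the same satisfiability threshold as random $k$-XORSAT, unless a constant assignment satisfies every available constraint. This proves the conjecture of Connamacher and Molloy and three conjectures of Gao and Morrison. Below the threshold we determine the number of solutions up to a factor $1+o(1)$. For uniformly random constraints, the domain may also grow arbitrarily fast with the number of variables.

## 1. Introduction

Let $k\ge3$ be fixed and let $\Omega$ be a set of size $r\ge2$. A relation $\psi\subseteq\Omega^k$ is *uniquely extendible* (UE) if any values in any $k-1$ coordinates extend to exactly one tuple of $\psi$. Examples are linear equations with invertible coefficients, equations $x_1\cdots x_k=b$ in a finite group, and arbitrary Latin squares ($k=3$).

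Let $\pi$ be a probability distribution on UE relations. The random formula $\Phi$ has variable set $[n]$ and $m$ independent constraints. Constraint $a$ has a *scope* $(g(a,1),\dots,g(a,k))$, which is a uniformly random tuple of distinct variables, and an independent relation $\psi_a\sim\pi$. Let $Z$ be the number of solutions $\sigma\in\Omega^n$, and put
$$Q_\pi=\{x\in\Omega:(x,\dots,x)\in\psi\text{ for all }\psi\in\operatorname{supp}\pi\}.$$
If $Q_\pi\neq\emptyset$, then $\Phi$ is always satisfiable. Throughout, $m/n\to\alpha\in(0,\infty)$, and "whp" means with probability tending to $1$.

The $k$-XORSAT threshold is
$$\alpha_k=\frac{\xi}{k(1-e^{-\xi})^{k-1}},\qquad\text{where }\xi>0\text{ solves }\ \frac{\xi(e^\xi-1)}{e^\xi-1-\xi}=k .$$
It is the density at which the 2-core has as many constraints as variables. We have $\alpha_k<1$ and $\alpha_3=0.9179\ldots$

### Previous results

The threshold was known to be $\alpha_k$ in the following cases.

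* **XORSAT** ($r=2$): Dubois and Mandler [10] for $k=3$; Dietzfelbinger et al. [9] and Pittel and Sorkin [18] for all $k$.
* **Uniform $\pi$ with $r=4$**: Connamacher and Molloy [6] for $k=3$, by a computer-assisted proof; Goerdt and Falke [15] for $k>8$.
* **Linear equations**: Goerdt and Falke [15] modulo $3$ for $k>15$; Ayre, Coja-Oghlan, Gao and Müller [2] over every finite field for all $k$. See [5] for other degree distributions. Gao and Morrison [14] treat finite commutative principal rings, in the regime where the threshold is linear in $n$.
* **Reducible families**: Gao and Morrison [13], when $Q_\pi=\emptyset$ and $\operatorname{supp}\pi$ satisfies a reducibility or symmetry condition. Their proof rewrites all constraints as equations over one abelian group.

Connamacher and Molloy conjectured that the threshold is $\alpha_k$ for uniform $\pi$ and all $k\ge3$, $r\ge2$. This conjecture is recorded as open in [13].

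### New results

**Theorem 1.** *Fix $k\ge3$, $r\ge2$ and any distribution $\pi$ on UE relations.*

*(a) If $\alpha<\alpha_k$, then $Z/r^{n-m}\to1$ in probability. In particular, $\Phi$ is satisfiable whp.*

*(b) Let $\alpha<\alpha_k$, fix $j\ge1$, and choose variables $v_1,\dots,v_j$ independently and uniformly. Given $\Phi$ and these variables, let $\nu$ be the law of $(\sigma_{v_1},\dots,\sigma_{v_j})$ for a uniformly random solution $\sigma$. Then $\nu$ converges in probability to the uniform law on $\Omega^j$.*

*(c) If $\alpha>\alpha_k$ and $Q_\pi=\emptyset$, then $\Phi$ is unsatisfiable whp.*

This decides satisfiability for every $\pi$ and every $\alpha\ne\alpha_k$. Uniform $\pi$ gives the Connamacher–Molloy conjecture. The theorem also settles the three conjectures in [13, §1.3]:

* the threshold for equations over non-abelian groups;
* the threshold for mixtures of individually reducible constraints, such as equations over different groups of the same order;
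* replica symmetry below $\alpha_k$, which is (b). The part of that conjecture concerning $\alpha>\alpha_k$ was already established in [13].

**Theorem 2.** *Let $r=r(n)\ge2$ be an arbitrary sequence, and let $\pi$ be uniform on all UE relations on $r$ elements. If $\alpha<\alpha_k$, then $Z/r^{n-m}\to1$ in probability. If $\alpha>\alpha_k$, then $\Phi$ is unsatisfiable whp.*

### Method

Each constraint spreads one unit of weight over its variables, using a greedy rule with a bounded number of rounds. Let $\ell_v$ be the weight received by $v$. Conditional on the record of this procedure, we show that an assignment $\sigma$ is a solution with probability at most
$$e^{o(n)}\prod_v\rho_v(\sigma_v)^{\ell_v},$$
where $(\rho_v)$ is one of only $e^{o(n)}$ families of probability distributions. Below $\alpha_k$, almost all loads are bounded away from $1$ from below, and this controls the second moment. Above $\alpha_k$, a linear-sized subformula has almost all loads at least $1$, so it has very few solutions.

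Several ingredients have precedents. Balanced loads are due to Hajek [16]; see also [1]. The greedy rule is a form of the Frank–Wolfe algorithm used for dense subgraphs in [8]. Conditioning on local types to obtain a coloured configuration model comes from Bordenave and Caputo [4], and related first-moment entropy bounds appear in [3]. Moment calculations restricted to nearly balanced assignments are used for linear systems in [2, 5]. The main new step is Lemma 6.

## 2. The random hypergraph

For $T\subseteq[n]$, let $m(T)$ be the number of constraints whose scope lies in $T$. Let $d_v$ be the number of occurrences of $v$ in scopes. We use the orientability threshold [9, 11, 12] and the known size of the 2-core [17], in the following form. The statements apply to our model because whp no two scopes have the same underlying set.

**(H1)** If $\alpha<\alpha_k$, then whp $m(T)\le|T|$ for all $T$.

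**(H2)** If $\alpha>\alpha_k$, there is $\kappa>0$ such that whp some $T$, namely the vertex set of the 2-core, has $m(T)\ge|T|+\kappa n$.

A union bound and Chebyshev's inequality also give the following, with $B=(k\alpha+1)^2$.

**(H3)** Whp $\max_v d_v\le\log n$ and $\sum_v d_v^2\le Bn$.

**Lemma 3.** *If $\alpha<\alpha_k$, there is $\theta\in(0,1)$ such that whp $m(T)\le\theta|T|$ for all $T$.*

*Proof.* Let $\delta_0=14^{-3}$, and let $1\le s=tn\le\delta_0n$. Put $j=\lceil2s/3\rceil$. Since $m\le n$ for large $n$, the probability that some set of size $s$ contains at least $j$ scopes is at most
$$\binom ns\binom mj t^{3j}\le\Big(\frac et\Big)^s\Big(\frac{3et^2}2\Big)^{2s/3}\le(7t^{1/3})^s .$$
This is at most $2^{-s}$ and tends to $0$ for each fixed $s$. Its sum over $s$ is therefore $o(1)$.

For larger sets, fix $\alpha'\in(\alpha,\alpha_k)$, and put $\gamma=(\alpha'-\alpha)\delta_0^k/2$ and $\theta=1-\gamma>2/3$. Suppose some $T$ with $|T|\ge\delta_0n$ has $m(T)>\theta|T|$, and fix one such $T$. Add independent scopes until there are $\lfloor\alpha'n\rfloor$ in total. Whp at least $\gamma n$ of the new scopes lie in $T$, and then $T$ contains more than $|T|$ scopes. By (H1) at density $\alpha'$, such a $T$ exists with probability $o(1)$. ∎

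## 3. Greedy loads

Call the elements of $[m]\times[k]$ *slots*. In this section $g$ is any map from slots to $[n]$, so a scope may repeat a variable.

Fix an integer $R\ge1$, and start with $L_0(v)=0$ for all $v$. In round $t=1,\dots,R$, every constraint $a$ simultaneously picks the slot $(a,i)$ that minimises $L_{t-1}(g(a,i))$. Ties go to the smallest $i$. Then set
$$L_t(v)=L_{t-1}(v)+\#\{\text{slots }h\text{ picked in round }t:\ g(h)=v\}.$$
Let $w(h)$ be the fraction of rounds in which slot $h$ is picked, so that $\sum_iw(a,i)=1$ for each $a$. The *load* of $v$ is
$$\ell_v=\frac{L_R(v)}R=\sum_{h:\,g(h)=v}w(h).$$
Note that $\sum_v\ell_v=m$.

**Lemma 4.** *Suppose $\sum_vd_v^2\le Bn$.*

*(a) If $m(T)\le\theta|T|$ for all $T$, then $\sum_v(\ell_v-\theta)_+\le n\sqrt{B/R}$.*

*(b) If $m(T)\ge|T|+\kappa n$ for some $T$, where $\kappa>0$, then there is $\tau\ge1$ such that $S=\{v:\ell_v>\tau\}$ satisfies*
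$$|S|\ge\frac{\kappa^2n}{4B},\qquad\sum_{v\in S}\ell_v-m(S)\le\frac{6Bn}{\kappa\sqrt R}.\tag{1}$$

*Proof.* Let $\mathcal P\subset\mathbb R^n$ be the polytope of load vectors obtained when each constraint distributes one unit of nonnegative weight over its slots in any way. The $v$-coordinate of each point of $\mathcal P$ lies in $[0,d_v]$. Let $\ell^*$ be the point of $\mathcal P$ of least Euclidean norm. Then $\ell^*$ minimises $\langle\ell^*,\cdot\rangle$ over $\mathcal P$. Hence, in a weighting that produces $\ell^*$,

$(\ast)$ each constraint gives weight only to variables that minimise $\ell^*$ within its scope.

The increment $u_t=L_t-L_{t-1}\in\mathcal P$ minimises $\langle L_{t-1},\cdot\rangle$ over $\mathcal P$. The two minimising properties give
$$\langle L_{t-1}-(t-1)\ell^*,\ u_t-\ell^*\rangle\le0 .$$
Therefore $\|L_t-t\ell^*\|^2\le\|L_{t-1}-(t-1)\ell^*\|^2+Bn$. Summing over $t$ and dividing by $R^2$ gives
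$$\|\ell-\ell^*\|^2\le Bn/R.\tag{2}$$

(a) Let $T=\{v:\ell^*_v>\theta\}$. By $(\ast)$, $m(T)=\sum_{v\in T}\ell_v^*$, so the hypothesis forces $T=\emptyset$. Thus $\sum_v(\ell_v-\theta)_+\le\sum_v|\ell_v-\ell_v^*|$. Now apply (2) and Cauchy–Schwarz.

(b) Write $S_\tau=\{v:\ell_v>\tau\}$. Since $\sum_{v\in T}\ell_v\ge m(T)$, we have $\sum_v(\ell_v-1)_+\ge\kappa n$. For every $\tau\in[1,1+\kappa/2]$ it follows that
$$\kappa n/2\le\sum_{v\in S_\tau}d_v\le\sqrt{|S_\tau|Bn}.$$
This is the first inequality in (1).

The function $\Lambda(\tau)=\sum_{v\in S_\tau}\ell_v-m(S_\tau)$ is nonnegative, and
$$\int_0^\infty\Lambda(\tau)\,d\tau=\sum_v\ell_v^2-\sum_a\min_i\ell_{g(a,i)}.$$
By $(\ast)$, the right side vanishes when $\ell$ is replaced by $\ell^*$. It is therefore at most $3\sum_vd_v|\ell_v-\ell^*_v|$, which is at most $3Bn/\sqrt R$ by (2). So some $\tau\in[1,1+\kappa/2]$ satisfies the second inequality. ∎

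## 4. The counting lemma

The *type* of a constraint $a$ is the table $\big(L_t(g(a,i))\big)_{0\le t\le R,\ i\in[k]}$. The *colour* $\chi(a,i)$ of a slot is the pair consisting of the type of $a$ and the position $i$. Let $d_{v,c}$ be the number of slots of colour $c$ mapped to $v$. The *record* of $g$ is
$$\mathcal D(g)=\big(\chi,(d_{v,c})_{v,c}\big).$$

The colour of a slot determines the rounds in which it is picked. So all slots of colour $c$ have the same weight $w_c$. The record determines every $d_v$ and every $\ell_v=\sum_cw_cd_{v,c}$. Whether a scope lies inside $\{v:\ell_v>\tau\}$ depends only on the type of its constraint.

**Lemma 5.** *If $\varphi$ is a colour-preserving permutation of the slots, then $\mathcal D(g\circ\varphi)=\mathcal D(g)$.*

*Proof.* The colour of a slot $h$ records all the numbers $L_t(g(h))$. Hence
$$L_t(g(\varphi(h)))=L_t(g(h))\quad\text{for all }h,t.\tag{3}$$
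Let $L'_t$ be the vectors computed from $g\circ\varphi$. We show by induction that $L'_t=L_t$.

If $L'_{t-1}=L_{t-1}$, then by (3) the same slots are picked in round $t$ of both runs. The set of picked slots is a union of colour classes, so $\varphi$ preserves it. Each variable therefore receives the same increment in both runs, and $L'_t=L_t$.

By (3) the colouring is unchanged. The numbers $d_{v,c}$ are unchanged because $\varphi$ preserves colours. ∎

Let $\widetilde{\mathbb P}$ be the model in which $g$ is uniform over *all* maps from slots to $[n]$. Our model $\mathbb P$ is $\widetilde{\mathbb P}$ conditioned on no scope repeating a variable. That event has probability tending to $e^{-\alpha\binom k2}>0$. Hence
$$\mathbb E X\le O(1)\,\widetilde{\mathbb E}X\quad\text{for all }X\ge0.\tag{4}$$

If $\max_vd_v\le\log n$, there are at most $C_n=k(R\log n+1)^{k(R+1)}$ colours. Put
$$K=(km+1)^{rC_n}.$$
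For fixed $r$ and $R$ we have $K=e^{o(n)}$. Below we use the convention $0^0=1$.

**Lemma 6.** *Fix any UE relations $\psi_1,\dots,\psi_m$ and a record $\mathcal D$ with $\max_v d_v\le\log n$. Let $A\subseteq[m]$ be a union of type classes, and let $\ell_v^A$ be the weight that $v$ receives from constraints in $A$. There is a set $\mathcal R$ of at most $K$ families $\rho=(\rho_v)_{v\in[n]}$ of probability distributions on $\Omega$ such that, for every $\sigma\in\Omega^n$,*
$$\widetilde{\mathbb P}(\sigma\text{ satisfies all constraints in }A\mid\mathcal D)\le K\max_{\rho\in\mathcal R}\prod_v\rho_v(\sigma_v)^{\ell^A_v}.$$

*Proof.* We first record a form of Young's inequality. Let $\psi$ be UE, let $p_1,\dots,p_k$ be probability distributions on $\Omega$, and let $w_1,\dots,w_k\ge0$ sum to $1$. The weighted AM–GM inequality gives
$$\sum_{x\in\psi}\prod_ip_i(x_i)^{1-w_i}=\sum_{x\in\psi}\prod_j\Big(\prod_{i\ne j}p_i(x_i)\Big)^{w_j}\le\sum_jw_j\sum_{x\in\psi}\prod_{i\ne j}p_i(x_i)=1.\tag{5}$$
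The last step holds because deleting coordinate $j$ is a bijection from $\psi$ to $\Omega^{k-1}$.

From now on $c$ ranges over the colours of the slots in $A\times[k]$. Every slot of such a colour belongs to $A\times[k]$, so $\ell_v^A=\sum_cw_cd_{v,c}$. Let $N_c$ be the number of slots of colour $c$. Fix $\sigma$ and define
$$N_c(x)=\sum_{v:\,\sigma_v=x}d_{v,c},\qquad p_c(x)=\frac{N_c(x)}{N_c},\qquad M_c=\prod_{x\in\Omega}p_c(x)^{N_c(x)}.$$
These quantities depend only on $\sigma$ and $\mathcal D$.

Let $\mathcal Y$ be the set of labellings $y:A\times[k]\to\Omega$ in which exactly $N_c(x)$ slots of colour $c$ have label $x$, for all $c$ and $x$. Colour-preserving permutations act transitively on $\mathcal Y$. By Lemma 5 they preserve the conditional law of $g$. So, given $\mathcal D$, the restriction of $\sigma\circ g$ to $A\times[k]$ is uniform on $\mathcal Y$. The standard bound for multinomial coefficients [7, Theorem 11.1.3] gives
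$$|\mathcal Y|\ge\prod_c\frac1{(N_c+1)^rM_c}\ge\frac1K\prod_cM_c^{-1}.\tag{6}$$

Give an arbitrary labelling $y$ of $A\times[k]$ the mass $\prod_hp_{\chi(h)}(y_h)^{1-w(h)}$. By (5), applied to each constraint separately, the labellings that satisfy all constraints of $A$ have total mass at most $1$. Every $y\in\mathcal Y$ has mass $\prod_cM_c^{1-w_c}$. Hence at most $\prod_cM_c^{w_c-1}$ members of $\mathcal Y$ satisfy $A$. By (6), the probability in the lemma is at most
$$K\prod_cM_c^{w_c}=K\prod_v\prod_cp_c(\sigma_v)^{w_cd_{v,c}}.$$

If $\ell^A_v>0$, set $\rho_v=\sum_c(w_cd_{v,c}/\ell_v^A)\,p_c$. Otherwise let $\rho_v$ be uniform. By AM–GM, the factor belonging to $v$ is at most $\rho_v(\sigma_v)^{\ell_v^A}$. Finally, $\rho$ depends on $\sigma$ only through the array $(N_c(x))$, which takes at most $K$ values. ∎

## 5. Below the threshold

In this section $\alpha<\alpha_k$, so $m\le n$ for large $n$. Fix $\theta$ as in Lemma 3. For $\sigma\in\Omega^n$, let $\mu_\sigma$ be its empirical distribution, and let
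$$D(\sigma)=\max_{x\in\Omega}|\mu_\sigma(x)-1/r|.$$
Let $p(\sigma)$ be the probability that $\sigma$ satisfies one random constraint.

**Lemma 7.** *We have $|rp(\sigma)-1|\le C\,(D(\sigma)^3+n^{-3/2})$, where $C>0$ depends only on $k$ and $r$.*

*Proof.* Inclusion–exclusion gives, for any function $F$ on $[n]^k$,
$$\sum_{v_1,\dots,v_k\text{ distinct}}F(v)=\sum_{\Pi}c_\Pi\sum_{v\text{ constant on each block of }\Pi}F(v).\tag{7}$$
Here $\Pi$ ranges over the partitions of $[k]$, and $c_\Pi$ depends only on $\Pi$.

Fix $\psi$, let $H=r\mathbf 1_\psi-1$, and take $F(v)=H(\sigma_{v_1},\dots,\sigma_{v_k})$. Suppose $\Pi$ has $j$ singleton blocks and $b$ other blocks, so that $j+2b\le k$. The inner sum in (7) is $n^{j+b}$ times the mean of $H$ when the blocks receive independent values with law $\mu_\sigma$.

Since $\psi$ is UE, the sum of $H$ over any one coordinate is zero. We may therefore replace $\mu_\sigma$ by $\mu_\sigma-1/r$ in each singleton block. So the inner sum is
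$$O(n^{j+b}D^j)=O\big(n^kD^jn^{-(k-j)/2}\big).$$
Divide by the number of scopes and average over $\psi$. This gives $|rp(\sigma)-1|=O((D+n^{-1/2})^k)$, which suffices because $k\ge3$ and $D\le1$. ∎

For $\eta>0$ and $R\ge1$, define the event
$$\mathcal T=\Big\{\max_vd_v\le\log n\ \text{ and }\ \sum_v(\ell_v-\theta)_+\le\eta n\Big\}.$$
It depends only on the record.

**Proposition 8.** *There is $\eta_0=\eta_0(k,r,\theta)>0$ such that, for all fixed $\eta\in(0,\eta_0]$ and $R\ge1$,*
$$1-\frac{\sqrt{B/R}}{\eta}-o(1)\le\frac{\mathbb E[Z\mathbf 1_{\mathcal T}]}{r^{n-m}}\le1+o(1).$$
*Moreover, if $Z_{>\varepsilon}$ counts the solutions with $D(\sigma)>\varepsilon$, then $\mathbb E[Z_{>\varepsilon}\mathbf 1_{\mathcal T}]=o(r^{n-m})$ for every fixed $\varepsilon>0$.*

*Proof.* Put $\delta=1/(2C)$ and $\eta_0=(1-\theta)\delta^2/\log r$.

*Step 1: assignments with $D\le\delta$.* Let $\sigma$ be uniform on $\Omega^n$, and put
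$$V=(rp(\sigma))^m\,\mathbf 1\{D(\sigma)\le\delta\}.$$
The expected number of solutions with $D\le\delta$ is $r^{n-m}\mathbb EV$.

By Hoeffding's inequality, $Y=\sqrt n\,D(\sigma)$ satisfies $\mathbb P(Y>y)\le2re^{-2y^2}$. Lemma 7 then shows that $V\to1$ in probability and that $V\le e^{C+Y^2/2}$. Thus $\mathbb EV^2=O(1)$. By uniform integrability,
$$\mathbb EV\to1\qquad\text{and}\qquad\mathbb E[V\mathbf 1\{D>\varepsilon\}]\to0.$$

*Step 2: assignments with $D>\delta$.* Fix the relations and a record in $\mathcal T$, and apply Lemma 6 with $A=[m]$. Put $b_v=\min(\ell_v,\theta)$, so that $\sum_vb_v\ge m-\eta n$.

If $D(\sigma)>\delta$, then $\sum_vf(\sigma_v)\ge\delta n$ for one of the $2r$ functions $f=\pm(\mathbf 1_{\{x\}}-1/r)$. Each such $f$ has mean zero under the uniform law and takes values in an interval of length $1$. For $\lambda>0$, Hölder's inequality and Hoeffding's lemma give
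$$\sum_x\rho_v(x)^{b_v}e^{\lambda f(x)}\le\Big(\sum_xe^{\lambda f(x)/(1-b_v)}\Big)^{1-b_v}\le r^{1-b_v}\exp\Big(\frac{\lambda^2}{8(1-\theta)}\Big).$$
Take $\lambda=4(1-\theta)\delta$. Since $\rho_v(x)^{\ell_v}\le\rho_v(x)^{b_v}$, we get
$$\sum_{\sigma:\,\sum_vf(\sigma_v)\ge\delta n}\ \prod_v\rho_v(\sigma_v)^{\ell_v}\le e^{-\lambda\delta n}\prod_v\sum_x\rho_v(x)^{b_v}e^{\lambda f(x)}\le r^{n-m+\eta n}e^{-2(1-\theta)\delta^2n}.$$
Sum over $f$ and $\rho\in\mathcal R$, average over records and relations, and use (4). This yields
$$\mathbb E[Z_{>\delta}\mathbf 1_{\mathcal T}]\le O(K^2)\,r^{n-m}e^{-(1-\theta)\delta^2n}=o(r^{n-m}).$$
Steps 1 and 2 prove the upper bound and the assertion about $Z_{>\varepsilon}$.

*Step 3: the lower bound.* All but $o(r^n)$ assignments have $D(\sigma)\le n^{-2/5}$. For these, Lemma 7 gives $p(\sigma)^m=(1+o(1))r^{-m}$. Let $\mathbb P_\sigma$ be the law of $\Phi$ conditioned on $\sigma$ being a solution. It suffices to prove, uniformly over these $\sigma$, that
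$$\mathbb P_\sigma(\mathcal T)\ge1-\eta^{-1}\sqrt{B/R}-o(1).\tag{8}$$

Under $\mathbb P_\sigma$ the constraints are still independent and identically distributed. Consider an unconditioned constraint with $v$ in position $i$. Expose its relation and all but one of its other positions. The constraint is satisfied exactly when the last variable carries one prescribed value, which has probability $1/r+o(1)$. Hence, uniformly in $i$ and $u\neq v$,
$$\mathbb P_\sigma(g(a,i)=v)=\frac{1+o(1)}n,\qquad\mathbb P_\sigma(\text{the scope of }a\text{ contains }u\text{ and }v)=O(n^{-2}).\tag{9}$$
The same estimates hold under $\mathbb P$. The first estimate and a union bound show that $\max_vd_v\le\log n$ whp under $\mathbb P_\sigma$.

Explore the hypergraph breadth-first from a variable $v$, at each step revealing all constraints that contain the current variable. While boundedly many variables have been found, the $m-O(1)$ unrevealed constraints are independent. Each is conditioned only to avoid the processed variables, an event of probability $1-O(1/n)$.

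By (9), the numbers of new constraints having the current variable in positions $1,\dots,k$ are asymptotically independent $\mathrm{Poisson}(\alpha)$ variables. Also by (9), whp the other variables of these constraints are all new and distinct. So the depth-$R$ neighbourhood of $v$, with positions marked, has the same limit law under $\mathbb P_\sigma$ as under $\mathbb P$. The convergence is uniform in $v$ and $\sigma$.

The bounded quantity $\min(\ell_v,\theta)$ depends only on the isomorphism class of this neighbourhood. Consequently
$$X=\sum_v(\ell_v-\theta)_+=m-\sum_v\min(\ell_v,\theta)$$
satisfies $\mathbb E_\sigma X=\mathbb EX+o(n)$. Since $0\le X\le m$, Lemma 3, (H3) and Lemma 4(a) give $\mathbb EX\le n\sqrt{B/R}+o(n)$. Markov's inequality now gives (8). ∎

**Proof of Theorem 1(a).** For a UE relation $\psi$ on $\Omega$, the relation
$$\psi^{(2)}=\{((x_1,y_1),\dots,(x_k,y_k)):x,y\in\psi\}$$
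is UE on $\Omega^2$. Replacing each $\psi_a$ by $\psi_a^{(2)}$ gives a random UE formula with the same scopes and exactly $Z^2$ solutions.

Fix $\eta$ small enough that Proposition 8 applies to both formulas. The event $\mathcal T$ is the same for both. With $Z'=Z\mathbf 1_{\mathcal T}/r^{n-m}$, we obtain
$$\mathbb E(Z'-1)^2\le2\eta^{-1}\sqrt{B/R}+o(1).$$
For $0<\varepsilon<1$, the inequality $|Z'-1|<\varepsilon$ implies $|Z/r^{n-m}-1|<\varepsilon$. Therefore
$$\limsup_{n\to\infty}\mathbb P\big(|Z/r^{n-m}-1|\ge\varepsilon\big)\le2\varepsilon^{-2}\eta^{-1}\sqrt{B/R}.$$
Neither $\eta$ nor the left side depends on $R$. Let $R\to\infty$. ∎

**Proof of Theorem 1(b).** Keep $\eta$ and take $R\ge B/\eta^2$. Then $\mathcal T$ holds whp, by Lemma 3, (H3) and Lemma 4(a). Apply the last assertion of Proposition 8 to the formula on $\Omega^2$. Together with (a), it shows that for two independent uniform solutions $\sigma,\sigma'$, the empirical distribution of $(\sigma_v,\sigma'_v)_{v\in[n]}$ converges in probability to the uniform law on $\Omega^2$.

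In particular, the fraction $q$ of variables on which $\sigma$ and $\sigma'$ agree tends to $1/r$ in probability. Averaging over $v_1,\dots,v_j$ gives
$$\mathbb E\Big[\sum_{x\in\Omega^j}(\nu(x)-r^{-j})^2\ \Big|\ \Phi\Big]=\mathbb E[q^j\mid\Phi]-r^{-j},$$
and the right side tends to $0$ in probability. ∎

## 6. Above the threshold

For general $\pi$, the probability of satisfying a constraint depends on the assignment, so the usual first moment on the 2-core does not apply. We use Lemma 6 again.

**Proof of Theorem 1(c).** For a distribution $\mu$ on $\Omega$, let $u(\mu)$ be the probability that $k$ independent samples from $\mu$ violate $\psi\sim\pi$. If $\mu$ is a point mass, then $u(\mu)>0$ because $Q_\pi=\emptyset$. If its support contains $x\ne x'$, then $u(\mu)>0$ because no UE relation contains both $(x,\dots,x,x)$ and $(x,\dots,x,x')$. By compactness, $u_0=\min_\mu u(\mu)>0$.

Fix $\alpha'\in(\alpha_k,\alpha)$, and let $\Phi'$ consist of the first $\lfloor\alpha'n\rfloor$ constraints. Take $\kappa$ and $B$ from (H2) and (H3) at density $\alpha'$. Put
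$$\beta=\frac{\kappa^2}{4B},\qquad\gamma=\tfrac12(\alpha-\alpha')\beta^ku_0 .$$
Consider a fixed assignment to a fixed set $S$ of at least $\beta n$ variables. A fresh constraint lies inside $S$ and is violated with probability at least $\beta^ku_0-O(1/n)$. So, for large $n$, the assignment survives all constraints outside $\Phi'$ with probability at most $e^{-\gamma n}$.

Choose $R$ so large that $\zeta=6B/(\kappa\sqrt R)$ satisfies $\zeta\log r\le\gamma/2$. Compute the loads and the record of $\Phi'$. Call a record *good* if $\max_vd_v\le\log n$ and (1) holds for some $S=\{v:\ell_v>\tau\}$ with $\tau\ge1$. By the remarks before Lemma 5, this is a property of the record. By Lemma 4(b), the record is good whp.

For each good record fix such an $S$, and let $A$ be the set of constraints of $\Phi'$ whose scope lies in $S$. This is a union of type classes. Outside $S$ we have $\ell^A_v=0$. On $S$ we have $\ell_v\ge\max(1,\ell_v^A)$, so
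$$\sum_{v\in S}(1-\ell^A_v)_+\le\sum_{v\in S}(\ell_v-\ell_v^A)=\sum_{v\in S}\ell_v-|A|\le\zeta n.$$

Every distribution $\rho$ on $\Omega$ satisfies $\sum_x\rho(x)^b\le r^{(1-b)_+}$ for $b\ge0$. By Lemma 6, under $\widetilde{\mathbb P}$ and given a good record, the expected number of assignments to $S$ that satisfy $A$ is at most $K^2r^{\zeta n}$.

Any solution of $\Phi$ restricts to such an assignment, and that assignment must survive the remaining, independent constraints. Using (4) for $\Phi'$, we conclude that
$$\mathbb P(\Phi\text{ is satisfiable})\le o(1)+O(K^2)\,r^{\zeta n}e^{-\gamma n}=o(1).\qquad∎$$

**Remark (other sampling conventions).** By monotonicity, the threshold in Theorem 1 also holds when constraints are included independently, as in [15].

One may also allow repeated variables in a scope. The number of scopes with a repetition is then bounded in probability. Whp these scopes are pairwise disjoint and each contains a variable that occurs in it exactly once, so their constraints can be satisfied simultaneously. Their variables are uniformly random and independent of the other constraints. Below $\alpha_k$, Theorem 1(b) therefore shows that such a partial assignment whp extends to a solution. Above $\alpha_k$, discard these constraints and apply Theorem 1(c).

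## 7. Growing domains: proof of Theorem 2

For uniform $\pi$, symmetry shows that each tuple lies in $\psi$ with probability $1/r$. Suppose $\alpha>\alpha_k$. Condition on $g$ and take $T$ from (H2). The expected number of assignments to $T$ that satisfy the constraints inside $T$ is $r^{|T|-m(T)}\le2^{-\kappa n}$. So $\Phi$ is unsatisfiable whp.

Now let $\alpha<\alpha_k$. By passing to subsequences and using Theorem 1, we may assume $r\to\infty$.

We use the pair probabilities from [6, 15]. Suppose $x,y\in\Omega^k$ differ in $j$ places, and write $\mathbb P(x,y\in\psi)=b_j/r^2$. Then $b_0=r$, and unique extendibility gives $b_j+(r-1)b_{j+1}=r$. Hence
$$b_j=1+(r-1)\Big(\frac{-1}{r-1}\Big)^j,\qquad\text{and}\qquad0\le b_j\le\frac r{r-1}\ \text{ for }j\ge1.$$

Let $T$ be the set on which two independent uniform assignments agree. It contains each variable independently with probability $1/r$. Let $f_T$ equal $1$ on $T$ and $-1/(r-1)$ elsewhere. Then $\mathbb E[Z\mid g]=r^{n-m}$ and $\mathbb E[Z^2\mid g]=r^{2(n-m)}W(g)$, where
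$$W(g)=\mathbb E_T\prod_{a=1}^m\Big(1+(r-1)\prod_{i=1}^kf_T(g(a,i))\Big).\tag{10}$$
Let $\mathcal G$ be the event in Lemma 3. Since
$$\mathbb E\big[(Z/r^{n-m}-1)^2\mathbf 1_{\mathcal G}\big]=\mathbb E[W\mathbf 1_{\mathcal G}]-\mathbb P(\mathcal G),$$
it suffices to show that $\mathbb E[W\mathbf 1_{\mathcal G}]\le1+o(1)$.

Write $s=|T|=tn$, $\lambda=n/r$ and $\Delta=|s-\lambda|$. We split according to the size of $T$, using a constant $\varepsilon\in(0,1)$ chosen below.

**Small sets: $t\le\varepsilon r^{-1/2}$.** Let $a_1$ and $a_2$ be the averages of $f_T$ and $f_T^2$ over $[n]$. Then $|f_T|\le1$, $|a_1|\le2\Delta/n$ and $a_2\le t+4/r^2$. In (7), separate the partitions with $k$ blocks, with $k-1$ blocks, and with fewer blocks. Since $k\ge3$, this gives
$$\mathbb E_g\prod_if_T(g(a,i))=O\Big(|a_1|^3+\frac{|a_1|a_2}n+\frac{a_2}{n^2}\Big).$$
The scopes are independent and $m\le n$. So the mean over $g$ of the product in (10) is at most $e^X$, where
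$$X=C\Big(\frac{r\Delta^3}{n^2}+\frac{r(\Delta+1)s}{n^2}+\frac1r\Big)$$
and $C\ge1$ depends only on $k$.

For $s\sim\mathrm{Bin}(n,1/r)$, both $\mathbb E\Delta^3$ and $\mathbb E[(\Delta+1)s]$ are $O(\lambda+\lambda^{3/2})$. Therefore
$$\mathbb EX=O\Big(\frac{1+\sqrt\lambda}n+\frac1r\Big)\to0,$$
and $e^X\to1$ in probability.

It remains to check uniform integrability. For large $r$ and small sets, both $s/n$ and $\Delta/n$ are at most $\varepsilon r^{-1/2}$. Put $Y=\min(\Delta,\Delta^2/\lambda)$. Then
$$\frac{r\Delta^3}{n^2}=\Delta\cdot r\Big(\frac\Delta n\Big)^2=\frac{\Delta^2}\lambda\cdot\frac\Delta n\le\varepsilon Y,\qquad\frac{r(\Delta+1)s}{n^2}\le\frac{r(\Delta s+s^2)}{n^2}\le2.$$
So $X\le C(\varepsilon Y+3)$ on small sets. Bernstein's inequality gives $\mathbb P(Y\ge y)\le2e^{-y/3}$. With $\varepsilon=1/(8C)$, the variable $e^X\mathbf 1\{t\le\varepsilon r^{-1/2}\}$ is therefore bounded in $L^2$. Thus small sets contribute at most $1+o(1)$ to $\mathbb E[W\mathbf 1_{\mathcal G}]$.

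**Large sets: $t>\varepsilon r^{-1/2}$.** The product in (10) is at most $r^{m(T)}(1-1/r)^{-n}$. Also
$$\mathbb P(|T|=s)\le\Big(\frac e{tr}\Big)^s(1-1/r)^{n-s}.$$
So the sets of size $s$ contribute at most
$$c_s=\Big(\frac{2e}{tr}\Big)^s\,\mathbb E_g\big[r^{m(T)}\mathbf 1_{\mathcal G}\big],$$
where $T$ is any fixed set of that size. Put $\delta=\varepsilon^2/(4e^2)$.

If $t\ge\delta$, then $c_s\le(2er^{\theta-1}/\delta)^s$. These terms sum to $o(1)$, because $r\to\infty$ and $\theta<1$.

If $t<\delta$, put $z=\varepsilon^2/t^2<r$. On $\mathcal G$ we have $m(T)\le s$, and so $r^{m(T)}\le(r/z)^sz^{m(T)}$. Moreover $\mathbb E_gz^{m(T)}\le(1+zt^3)^m\le e^s$. Thus
$$c_s\le(2e^2t/\varepsilon^2)^s.$$
This is at most $2^{-s}$ and tends to $0$ for each fixed $s$, so these terms also sum to $o(1)$.

Hence $\mathbb E[W\mathbf 1_{\mathcal G}]\le1+o(1)$. ∎
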